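\documentclass[aps,physrev,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\kT}{k_{\mathrm B}T}
\newcommand{\LE}{\mathrm{LE}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\IQE}{\mathrm{IQE}}

\begin{document}

\title{Threshold of the exciton--charge transfer offset for charge separation in organic solar cells with Gaussian disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Recent kinetic Monte Carlo simulations indicate that Gaussian disorder reduces the offset between local exciton (LE) and charge-transfer (CT) states that an organic solar cell needs to separate charges. The effect was ascribed to CT thermalization. We treat the problem analytically for a three-dimensional hopping model with exciton diffusion, exciton repopulation, Coulomb attraction and both decay channels. In the Arrhenius limit, where the activation energies and $\sigma^2/\kT$ are large compared with $\kT$, we prove that the internal quantum efficiency becomes a step function of the offset, and we give the position of the step in closed form. With growing disorder $\sigma$, the threshold first drops by $\sigma^2/2\kT$, a quarter of the CT relaxation energy. It later falls linearly with slope $\sqrt{2\ln(\nu\tau_\LE)}$, where $\nu$ is the hopping rate and $\tau_\LE$ the exciton lifetime. Separation needs only one trapped carrier, whereas CT decay profits from two. This competition caps the gain at $1+\sqrt2$ times the margin by which separation outruns CT decay in the ordered blend, and it yields a criterion for efficient operation at negative offsets. A second bound, valid at every temperature, limits the gain to half the relaxation energy.
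\end{abstract}

\maketitle

\section{Introduction}

A small offset $\Delta=E_\LE-E_\CT$ between the local exciton (LE) and the charge-transfer (CT) state raises the voltage of an organic solar cell. It also allows CT states to turn back into short-lived excitons. Classen et al.\ described the resulting drop of the internal quantum efficiency (IQE) by rate equations and identified the exciton lifetime as the key parameter \cite{classen}. Later models added exciton diffusion \cite{teschner} and triplet states, static disorder and device electrostatics \cite{du}. These models treat the separation of a CT state as a single rate process.

Disorder can assist this separation. Albrecht and B\"assler observed it in simulations \cite{albrecht}, Hood and Kassal related it to the free energy of the pair \cite{hood}, and Shi et al.\ found a nonequilibrium enhancement with an optimal disorder strength \cite{shi}. Rubel et al.\ solved geminate dissociation exactly on a one-dimensional chain \cite{rubel}. These studies start from a charge pair and do not address the offset.

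The work closest to ours is that of Schwuchow, Deibel and Thr\"anhardt \cite{source}, who combined both aspects in three-dimensional kinetic Monte Carlo simulations. They found that Gaussian disorder of width $\sigma$ moves the rising edge of the IQE to lower and even negative offsets, linearly in $\sigma$ when $\sigma$ is large, while it mostly reduces the IQE at high offsets. They interpreted the relaxation of the CT population, which amounts to $2\sigma^2/\kT$ in equilibrium, as an added driving force. Their analytical model covers only $\sigma=0$. It remained open what law the shift obeys, what sets its slope, and how far it can go.

We answer these questions in a limit where they have exact answers. Our tools are the resistor network of Miller and Abrahams \cite{miller} and a bottleneck argument in the spirit of Ref.~\cite{ahl}, applied to the configuration space of the pair. The function that governs the trap statistics is known from the random energy model \cite{derrida}. Exciton dissociation at deep states \cite{arkhipov} and energy shifts of the form $\sigma^2/2\kT$ \cite{burke} are also established ideas. To our knowledge, the threshold law, its ceiling and their proof for the coupled exciton--pair dynamics are new. Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:results} states, derives and discusses the results.

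\section{Model details\label{sec:model}}

\subsection{Hopping model}

We follow scenario 1 of Ref.~\cite{source}. Donor and acceptor molecules occupy a simple cubic lattice of unit spacing, in a periodic box with $N=L^3$ sites. The morphology repeats an arbitrary fixed unit cell. Every site carries an independent Gaussian shift of standard deviation $\sigma$ that moves both frontier orbitals together. All exciton states therefore have the same energy, which we set to zero.

A \emph{pair state} has its electron on an acceptor site $x$ and its hole on a donor site $x'$, a distance $r$ apart. Its energy is
\begin{equation}
E=-\Delta+B\,(1-1/r)+\xi_x+\xi_{x'}+U_F .
\label{eq:energy}
\end{equation}
Here $B>0$ is the CT binding energy and $U_F$ is the energy of the pair in a uniform field. The $\xi_x$ are the site shifts, with the sign reversed on the donor. A state with $r=1$ is a \emph{contact pair}.

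One carrier at a time hops over a distance $d\le\rho$, where $\rho\geq1$ is fixed. The hop connects two pair states, or an exciton and a pair state. With $\beta=1/\kT$ and $u_+=\max(u,0)$, its rate is
\begin{equation}
\nu_{ij}\,e^{-\beta(E_j-E_i)_+},\qquad \nu_{ij}=\nu\,e^{-2(d-1)/\alpha}.
\end{equation}
Excitons hop at F\"orster rates proportional to $\nu d^{-6}$.

A trajectory ends in one of three sinks. An exciton decays at rate $k_\LE=1/\tau_\LE$ (sink LE). A pair decays at rate $k_\CT e^{-2(r-1)/\alpha}$ (sink CT). A pair is separated when a hop takes it to $r\geq R$ (sink sep). The IQE is the separation probability of a uniformly generated exciton, averaged over the disorder. Disorder averages are written $\langle\cdot\rangle$.

Compared with Ref.~\cite{source}, we use a separation radius in place of electrodes, as in Ref.~\cite{shi}. We also omit pairs with both carriers in one material and do not truncate the list of rates.

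A bound pair can move along the interface, and the morphology enters through this motion alone. A \emph{sheet} is a connected set of pair states with $r\le r_*$ that contains a contact pair and is invariant under two linearly independent periods of the morphology. We always assume the following.
\begin{itemize}
\item[(M1)] For some $r_*\geq1$ a sheet exists, while the pair states with $r<r_*$ form clusters of bounded size.
\end{itemize}
Far out on the high-offset plateau we need one more condition.
\begin{itemize}
\item[(M2)] Every pair state with $r\le\rho$ lies on a sheet.
\end{itemize}

For nearest-neighbor hopping, a hop changes the parity of the separation vector, so no two contact pairs are adjacent. Contact pairs on interface faces with a common edge are linked through a state with $r=\sqrt2$, unless the four sites around that edge alternate in type. Both conditions thus hold with $r_*=\sqrt2$ for every morphology without such edges whose interface components are all doubly or triply periodic. Lamellar and bicontinuous structures provide examples.

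\subsection{Arrhenius limit}

We express disorder and lifetimes as energies,
\begin{equation}
\begin{gathered}
\Sigma=\frac{\sigma^2}{\kT},\qquad \Lambda=\kT\ln\frac{\nu}{k_\LE},\\
\Lambda_\CT=\kT\ln\frac{\nu}{k_\CT},\qquad m=\Lambda_\CT-B ,
\end{gathered}
\end{equation}
and assume $\Lambda>0$ and $m>0$. The margin $m$ measures how much faster the ordered CT state separates than it decays.

In typical blends, $B$, $\Sigma$, $\Lambda$ and $\Lambda_\CT$ are all of the order of $0.1$ to $0.4$~eV, several times $\kT$. We therefore let $\beta\to\infty$ with these energies and $\Delta$ fixed. The lengths $R$, $\rho$ and $\alpha$ stay fixed, and so does the field in units of $\kT$. The box is macroscopic, $\ln L/\beta\to\infty$. We call this the Arrhenius limit.

\subsection{Resistor network}

From here on we set $\nu=1$ in derivations. By detailed balance, the dynamics is a random walk on a resistor network. A carrier hop has conductance
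\begin{equation}
c_{ij}=\nu_{ij}\,e^{-\beta\max(E_i,E_j)} .
\label{eq:cond}
\end{equation}
The conductance of any other edge leaving state $i$ is its rate times $e^{-\beta E_i}$. A potential $\varphi$ dissipates $D_e=c_{ij}(\varphi_i-\varphi_j)^2$ on the edge $e=ij$, and $\mathcal E(\varphi)=\sum_eD_e$ in total.

We use Dirichlet's principle \cite{lyons}. Let $u_i$ be the probability of reaching terminal $S$ before terminal $S'$ from state $i$. Then $u$ minimizes $\mathcal E$ among potentials equal to $1$ on $S$ and $0$ on $S'$, and
\begin{equation}
\sum_i c_{iS'}\,u_i=\min_\varphi\mathcal E(\varphi).
\label{eq:dirichlet}
\end{equation}

Two elementary estimates complete the toolkit. For the ends $i,j$ of a path of $k$ edges with conductances at least $c$, the Cauchy--Schwarz inequality gives
\begin{equation}
(\varphi_i-\varphi_j)^2\le (k/c)\sum_{e\in\text{path}}D_e .
\label{eq:path}
\end{equation}
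For any two nodes of an $n\times n$ grid of unit conductances with $n\geq2$,
\begin{equation}
(\varphi_i-\varphi_j)^2\le C\ln n\;\mathcal E(\varphi).
\label{eq:grid}
\end{equation}
Indeed, the normalized cosine modes of the grid are bounded by $2/n$ and have eigenvalues of at least $4|\mathbf k|^2/n^2$, and $\sum_{\mathbf k\neq0}|\mathbf k|^{-2}\le C\ln n$.

Throughout, $C$ and $c$ denote positive constants independent of $\beta$ and $N$. The field changes conductances only by bounded factors, which we absorb into them.

\section{Results and discussion\label{sec:results}}

\subsection{Ordered system}

Let
\begin{equation}
X=B-\Delta
\end{equation}
be the mean energy of a separated pair above the exciton. The two-state rate model \cite{classen,source} gives
\begin{equation}
\frac1\IQE=1+\frac{k_\CT}{k_{23}}+\frac{k_\LE}{k_{12}}\Big(1+\frac{k_{21}+k_\CT}{k_{23}}\Big).
\end{equation}
Here the exciton dissociates at rate $k_{12}\sim\nu e^{-\beta(-\Delta)_+}$ and is repopulated at rate $k_{21}\sim k_{12}e^{-\beta\Delta}$, and the CT state separates at rate $k_{23}\sim\nu e^{-\beta B}$. In the Arrhenius limit this sigmoid becomes a step at $X=\Lambda$, that is, at the offset
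\begin{equation}
\Delta_{\mathrm c}(0)=B-\Lambda .
\label{eq:ordered}
\end{equation}
We now determine where the step lies in the full hopping model.

\subsection{Gaussian energetic disorder}

Define
\begin{equation}
\begin{gathered}
B_*=B/r_*,\qquad w=\min(0,X-B_*),\\
y=X-w=\max(X,B_*).
\end{gathered}
\end{equation}
The level $w$ is the lowest energy at which the excitation can travel far, either as an exciton or as a pair on a sheet. The barrier from this level to separation is $y$. For $y>0$ let
\begin{align}
\Phi_v(y)&=\max_{0\le\theta\le1}\Big(\theta y-\frac{\theta^2v}2\Big)\nonumber\\
&=\begin{cases}y^2/2v,&y\le v,\\ y-v/2,&y\geq v.\end{cases}
\label{eq:phi}
\end{align}
We assign an activation energy to each sink:
\begin{equation}
\begin{aligned}
A_\sep&=w+\Phi_\Sigma(y),\\
A_\CT&=w+\Phi_{2\Sigma}(y+m),\\
A_\LE&=\Lambda .
\end{aligned}
\label{eq:A}
\end{equation}

\begin{theorem}\label{thm}
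Assume (M1). If $\max(A_\sep,A_\CT)\le0$, assume (M2) as well. For every sufficiently large $R$, in the Arrhenius limit,
\begin{equation*}
\IQE\to\begin{cases}1&\text{if }A_\sep<\min(A_\CT,A_\LE),\\
0&\text{if }A_\sep>\min(A_\CT,A_\LE).\end{cases}
\end{equation*}
\end{theorem}

The proof is given in Sec.~\ref{sec:proof}. The different subscripts of $\Phi$ carry the physics. A separating pair must pass through many states, and only the carrier that stays behind can remain in a deep trap for all of them. The relevant variance is $\sigma^2$. A pair decays from a single state, in which both carriers can be trapped. The relevant variance is then $2\sigma^2$.

To solve for the offset, put $\Sigma_1=\max(2\Lambda,B_*)$ and $\Sigma_2=\max(2\Lambda,B_*^2/2\Lambda)$, and define
\begin{equation}
X_\LE=\begin{cases}
\Lambda+\Sigma/2,&\Sigma\le\Sigma_1,\\
\Lambda+B_*-B_*^2/2\Sigma,&\Sigma_1\le\Sigma\le\Sigma_2,\\
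\sigma\sqrt{2\ln(\nu\tau_\LE)},&\Sigma\geq\Sigma_2 .
\end{cases}
\label{eq:XLE}
\end{equation}
The last entry equals $\sqrt{2\Sigma\Lambda}$. The middle range is absent when $B_*\le2\Lambda$. With $\gamma=1+\sqrt2$, define $X_\CT=\infty$ for $\Sigma<2m$ and
\begin{equation}
X_\CT=\begin{cases}
2\Sigma-m-\sqrt{2\Sigma(\Sigma-2m)},&2m<\Sigma\le\gamma m,\\
\gamma m,&\Sigma\geq\gamma m .
\end{cases}
\label{eq:XCT}
\end{equation}
For $\Sigma>2m$, $X_\CT$ decreases from $3m$ to $\gamma m$.

\begin{corollary}[Threshold]\label{cor:threshold}
Let $\Sigma\neq2m$, under the assumptions of Theorem~\ref{thm}. If $X_\CT<B_*$, the IQE tends to $0$ at every offset. If $X_\CT>B_*$, it tends to $1$ above and to $0$ below the offset
\begin{equation}
\boxed{\;\Delta_{\mathrm c}(\sigma)=B-\min(X_\LE,X_\CT).\;}
\label{eq:main}
\end{equation}
\end{corollary}

\begin{proof}
The energy $A_\sep$ equals $X-B_*+\Phi_\Sigma(B_*)$ for $X\le B_*$ and $\Phi_\Sigma(X)$ for $X\geq B_*$. It is continuous and strictly increasing in $X$. Solving $A_\sep=\Lambda$ with Eq.~\eqref{eq:phi} gives $X=X_\LE$.

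Next, $A_\CT-A_\sep=g(y)$ with $g(y)=\Phi_{2\Sigma}(y+m)-\Phi_\Sigma(y)$. For $\Sigma=0$ we have $g=m$. Otherwise $g(0^+)>0$, $g(\infty)=m-\Sigma/2$, and
\begin{equation*}
g'(y)=\min\Big(1,\frac{y+m}{2\Sigma}\Big)-\min\Big(1,\frac y\Sigma\Big).
\end{equation*}
If $\Sigma\le m$, then $g'\geq0$. If $\Sigma>m$, then $g$ rises up to $y=m$, falls strictly up to $y=2\Sigma-m$, and is constant beyond. Hence $g>0$ for $\Sigma<2m$, and $g$ changes sign exactly once for $\Sigma>2m$.

The zero solves $(y+m)^2=2y^2$ if $y\le\Sigma$, and $(y+m)^2=4\Sigma y-2\Sigma^2$ otherwise. This gives $y=X_\CT$. Since $y=\max(X,B_*)$, the claim follows from Theorem~\ref{thm}.
\end{proof}

Condition (M2) is not needed near the threshold, because $A_\sep>0$ there. At $\sigma=0$, Eq.~\eqref{eq:main} reduces to Eq.~\eqref{eq:ordered}. We call $G=\Delta_{\mathrm c}(0)-\Delta_{\mathrm c}(\sigma)$ the gain from disorder.

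\begin{corollary}[Limits of the gain]\label{cor:gain}
Whenever the threshold exists,
\begin{equation}
G\le\frac{\sigma^2}{2\kT}\qquad\text{and}\qquad G<(1+\sqrt2)\,m .
\label{eq:gain}
\end{equation}
Neither constant can be lowered. Moreover, if
\begin{equation}
\kT\ln\frac{\nu}{k_\CT}>\sqrt2\,B,
\label{eq:zero}
\end{equation}
then sufficiently strong disorder makes $\Delta_{\mathrm c}$ negative. For $\Lambda\le B/2$, no disorder strength does so unless Eq.~\eqref{eq:zero} holds.
\end{corollary}

\begin{proof}
Taking $\theta=1$ in Eq.~\eqref{eq:phi} gives $A_\sep\geq X-\Sigma/2$. Hence $X_\LE\le\Lambda+\Sigma/2$ and $G\le\Sigma/2$, with equality at small $\Sigma$. This also gives the second bound for $\Sigma\le\gamma m$. For larger $\Sigma$ we have $G\le\gamma m-\Lambda$. Equality holds at large $\Sigma$ if $B_*<\gamma m$, and $\Lambda$ can be arbitrarily small.

Equation~\eqref{eq:zero} is equivalent to $\gamma m>B$. It implies $X_\CT>B\geq B_*$, and $X_\LE>B$ holds at large $\Sigma$.

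Conversely, let $\Lambda\le B/2$ and $\Delta_{\mathrm c}<0$. At $\Delta=0$ we then have $\Phi_\Sigma(B)<\Lambda\le B/2$, which forces $\Sigma>B$. The condition $A_\sep<A_\CT$ now gives $B^2/2\Sigma<\Phi_{2\Sigma}(\Lambda_\CT)\le\Lambda_\CT^2/4\Sigma$, which is Eq.~\eqref{eq:zero}.
\end{proof}

As an illustration, take $\kT=25$~meV, $B=250$~meV, $\nu\tau_\LE=e^{4.5}\approx90$, $\Lambda_\CT=400$~meV and $r_*=\sqrt2$. The leading-order threshold of Eq.~\eqref{eq:main} starts at $138$~meV and falls quadratically to $25$~meV at $\sigma=75$~meV. It then follows $B-3\sigma$ and changes sign at $\sigma\approx83$~meV. Beyond $\sigma\approx121$~meV it stays at $-112$~meV.

\subsection{Derivation of the activation energies\label{sec:proof}}

We bound the flux into each sink from above, and then show that the sink with the lowest $A_s$ absorbs the excitation in time. Write $(v_\sep,y_\sep)=(\Sigma,y)$ and $(v_\CT,y_\CT)=(2\Sigma,y+m)$. For these two sinks, $A_s=w+\Phi_{v_s}(y_s)$, and
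\begin{equation*}
w+y_\sep=X,\qquad w+y_\CT=\Lambda_\CT-\Delta .
\end{equation*}

\begin{lemma}\label{lem:cut}
Let $\epsilon>0$. For large $R$, and then large $\beta$, the following holds for each sink $s$. In the network with the other two sinks removed, there is a potential $\varphi_s$ that equals $1$ on $s$, vanishes on all exciton states, and obeys
\begin{equation*}
\langle\mathcal E(\varphi_s)\rangle\le N e^{-\beta(A_s-\epsilon)} .
\end{equation*}
\end{lemma}

\begin{proof}
For $s=\LE$, set $\varphi_s=0$ on all states. Then $\mathcal E=Nk_\LE$.

For the other sinks, fix a small $\delta>0$ and a large integer $M$. Consider all self-avoiding paths $\Gamma$ that start at $s$ and stop at their first exciton state or their $M$th state, whichever comes first. There are at most $CN$ such paths, and they do not depend on the disorder. Mark the weakest edge of each path and call its conductance $c(\Gamma)$.

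Let $\varphi_s=1$ on all states connected to $s$ by unmarked edges, and $\varphi_s=0$ elsewhere. Any self-avoiding path from $s$ to an exciton begins with some $\Gamma$, so $\varphi_s$ vanishes on excitons. Only marked edges dissipate, so
\begin{equation*}
\mathcal E(\varphi_s)\le\sum_\Gamma c(\Gamma).
\end{equation*}
By Eq.~\eqref{eq:cond}, $c(\Gamma)\le Ce^{-\beta E}$ for the energy $E$ of any state on $\Gamma$. The same therefore holds for any average of such energies. We construct two Gaussian variables $E'$ and $E''$, each of which bounds $c(\Gamma)$ in this way.

\emph{Near the sink.} For $s=\CT$, let $E'$ be $\Lambda_\CT$ plus the energy of the first state. The decay edge has conductance at most $Ce^{-\beta E'}$. The mean of $E'$ is at least $\Lambda_\CT-\Delta$, and its variance is $2\sigma^2$.

For $s=\sep$, choose an integer $n_0\geq\max(1,\Sigma/\delta)$. Take $R-\rho n_0^2>\max(\rho,B/\delta)$ and $M>n_0^2$. The first $n_0^2$ states of $\Gamma$ are then distinct pair states, each with mean energy at least $X-\delta$. One of the two carriers must occupy at least $n_0$ different sites among them. Let $E'$ be the average energy of $n_0$ states in which this carrier sits on different sites. This carrier contributes $\sigma^2/n_0$ to the variance, and the other contributes at most $\sigma^2$.

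For both sinks, therefore,
\begin{equation*}
\langle E'\rangle\geq w+y_s-\delta,\qquad \operatorname{Var}E'\le(v_s+\delta)/\beta .
\end{equation*}

\emph{Along the path.} If $\Gamma$ ends on an exciton, take $E''=0\geq w$. Otherwise $\Gamma$ has $M$ distinct pair states. By (M1), at least $cM$ of them have $r\geq r_*$, and hence mean energy at least $X-B_*\geq w$. Let $E''$ be their average energy. Each site belongs to at most $CR^3$ pair states, so $\operatorname{Var}E''\le C\sigma^2R^3/M$. For large $M$, in either case,
\begin{equation*}
\langle E''\rangle\geq w,\qquad \operatorname{Var}E''\le\delta^2/\beta .
\end{equation*}

For $0\le\theta\le1$ we have $c(\Gamma)\le Ce^{-\beta[\theta E'+(1-\theta)E'']}$. The bracket is Gaussian. Its mean is at least $w+\theta y_s-\delta$, and its standard deviation is at most $(\theta\sqrt{v_s+\delta}+\delta)/\sqrt\beta$. Thus
\begin{equation*}
\langle c(\Gamma)\rangle\le Ce^{-\beta[w+\theta y_s-\theta^2v_s/2-O(\delta)]}.
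\end{equation*}
Optimizing $\theta$ by Eq.~\eqref{eq:phi} and taking $\delta$ small proves the lemma.
\end{proof}

For the second step we attach a fourth sink, the \emph{clock}, to every exciton state with conductance $\kappa=e^{-\beta t}$. Let $h_i$ be the probability that the walk from state $i$ ends in the clock.

\begin{lemma}\label{lem:clock}
If $t>0$ and $t>\min_sA_s$, then $\langle h_z\rangle\to0$ uniformly over the exciton states $z$.
\end{lemma}

\begin{proof}
The potential $h$ equals $1$ on the clock and $0$ on the three real sinks. Comparing it with the potential that vanishes on all states gives $\mathcal E(h)\le\kappa N$. The disorder distribution is invariant under the periods of the morphology. So on every edge used below, the dissipation of $h$ satisfies
\begin{equation}
\langle D_e\rangle\le C\kappa .
\label{eq:local}
\end{equation}
If $t>A_\LE$, the decay edge of $z$ gives $\langle h_z^2\rangle\le C\kappa/k_\LE\to0$, and we are done.

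Otherwise $t>A_s$ for $s=\sep$ or $s=\CT$. Put
\begin{equation*}
a=\min(y_s,v_s),\quad H=w+y_s-a,\quad K=\frac{a^2}{2v_s},
\end{equation*}
with $K=0$ if $\sigma=0$. Then $A_s=H+K$ and $H\geq w$. Fix a small $\delta>0$, and call a site \emph{high} if $\xi>\delta$. This has probability at most $e^{-\beta\delta^2/2\Sigma}$, and it never occurs for $\sigma=0$.

\emph{A grid at level $w$.} Choose a contact pair on a sheet within a bounded distance of $z$. If $w<0$, let $o$ be this contact pair. If $w=0$, let $o$ be the exciton on its donor site. The translates of $o$ under the two periods of the sheet are the nodes of a square grid. Adjacent nodes are linked by translates of two fixed paths. These paths run in the sheet if $w<0$ and consist of exciton hops if $w=0$. Where no site is high, their conductances are at least $ce^{-\beta(w+2\delta)}$.

\emph{Traps.} Each node has an exit path of bounded length to $s$, which starts with the hop to its contact pair if $w=0$. For $s=\CT$, the contact pair then decays. For $s=\sep$, the hole stays fixed and the electron walks until $r\geq R$. Such a walk exists, because the positions of the electron along a grid line of the sheet form an unbounded path in the acceptor.

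For $s=\sep$, call a node a \emph{gate} if the hole site of its contact pair has $\xi\le-a$. For $s=\CT$, call it a gate if both sites have $\xi\le-a/2$. In either case a node is a gate with probability at least $e^{-\beta(K+\delta)}$ for large $\beta$. If no site on the exit path of a gate is high, Eqs.~\eqref{eq:energy} and \eqref{eq:cond} show that its conductances are at least $ce^{-\beta(H+2\delta)}$.

\emph{Detours around high sites.} Call a node \emph{blocked} if its exit path or one of its two grid paths involves a high site. One site can block at most $C_0$ nodes, with $C_0$ fixed. Choose integers $q$ and $b$ with
\begin{equation*}
(q+1)\frac{\delta^2}{2\Sigma}>K+2\delta,\qquad b>2qC_0 .
\end{equation*}
Take a square of $n\times n$ blocks of $b\times b$ nodes that contains $o$, with $n=\lceil e^{\beta(K+2\delta)/2}\rceil$. The square fits into the box because $\ln L/\beta\to\infty$. With probability tending to one, three events occur.
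\begin{enumerate}
\item[(i)] No block involves more than $q$ high sites. The failure probability is at most $Cn^2e^{-\beta(q+1)\delta^2/2\Sigma}$.
\item[(ii)] The block of $o$ has no blocked node.
\item[(iii)] Some block contains a gate and no blocked node. Each block does so with probability at least $\frac12e^{-\beta(K+\delta)}$, and $cn^2$ of the blocks depend on disjoint sets of sites.
\end{enumerate}
By (i), each block has an unblocked row and an unblocked column. Choose one of each and call their crossing the hub. Two adjacent blocks contain fewer than $b$ blocked nodes, so some unblocked row or column runs through both. Their hubs are thus linked by an unblocked path of bounded length, and each edge lies on a bounded number of these paths. By (ii) and (iii), $o$ and one gate are linked to their hubs in the same way.

\emph{Estimate.} Let $Q$ be the set of all edges on grid and exit paths of the square. It does not depend on the disorder and has at most $Cn^2$ elements. Apply Eq.~\eqref{eq:grid} to the hubs and Eq.~\eqref{eq:path} to the links. Since $h=0$ on $s$, on the event (i)--(iii) we obtain
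\begin{equation*}
h_o^2\le C\ln n\;e^{\beta(H+2\delta)}\sum_{e\in Q}D_e .
\end{equation*}
By Eq.~\eqref{eq:local}, the mean of the right-hand side is at most $C\beta e^{\beta(A_s+4\delta-t)}$. This tends to zero for small $\delta$.

Finally, $z$ is linked to $o$ by a bounded number of exciton hops and, if $w<0$, one dissociation hop. In that case $\Delta>0$, so by (ii) this hop has conductance at least $ce^{-2\beta\delta}$. On the same event, the mean of $(h_z-h_o)^2$ is therefore at most $Ce^{\beta(2\delta-t)}$, which also tends to zero. Since $0\le h\le1$, the complementary event is negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $P_i(s)$ be the probability that the original walk from $i$ ends in $s$. It is at most $h_i$ plus the probability of reaching $s$ before the clock. Removing the other two sinks can only increase the latter. Equation~\eqref{eq:dirichlet}, with the clock as $S'$, and Lemma~\ref{lem:cut} then give
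\begin{equation}
\frac1N\sum_z\langle P_z(s)\rangle\le e^{-\beta(A_s-\epsilon-t)}+\frac1N\sum_z\langle h_z\rangle .
\label{eq:compete}
\end{equation}

Suppose first that $\max(A_\sep,A_\CT)>0$. If $A_\sep<\min(A_\CT,A_\LE)$, choose $t$ with
\begin{equation*}
\max(0,A_\sep)<t<\min(A_\CT,A_\LE).
\end{equation*}
For small $\epsilon$, Eq.~\eqref{eq:compete} and Lemma~\ref{lem:clock} show that both decay probabilities vanish. If $A_\sep>\min(A_\CT,A_\LE)$, choose $t$ with
\begin{equation*}
\max\big(0,\min(A_\CT,A_\LE)\big)<t<A_\sep .
\end{equation*}
Then the separation probability vanishes.

Now let $\max(A_\sep,A_\CT)\le0$, so that $w<0$. Call the pair states with $r\le\rho$ \emph{entry states}. Attach the clock to these instead of the excitons, and choose $t$ strictly between $A_\sep$ and $A_\CT$. Then $w<t<0<A_\LE$.

Lemma~\ref{lem:clock} holds for entry states with one change. By (M2), an entry state is linked to a contact pair $o$ within its own sheet. With probability tending to one this link involves no high site, and it then contributes at most $Ce^{\beta(w+2\delta-t)}\to0$.

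In Lemma~\ref{lem:cut}, call an entry state \emph{calm} if all sites within distance $R+M\rho$ have $|\xi|\le\delta$, and stop the paths at calm entry states as well. On every new path, $E'\geq w+y_s-3\delta\geq A_s-3\delta$. There are at most $CN$ such paths, so the bound of the lemma persists. The potential $\varphi_s$ now vanishes on calm entry states. The remaining entry states are a vanishing fraction, and their clock edges add $o(\kappa N)$ to the mean dissipation.

Equation~\eqref{eq:compete} therefore holds for entry states, up to a constant factor and a term $o(1)$. By periodicity, $\langle P_j(s)\rangle\to0$ for every entry state $j$ and every sink with $A_s>t$.

It remains to start from an exciton $z$. Fix a distance $\ell$. With probability tending to one, no site within $\ell+\rho$ of $z$ is high. All dissociation hops there are then downhill, since their final energies are at most $w+2\delta<0$. They have their disorder-free rates, while $k_\LE\to0$. The disorder-free exciton walk dissociates with probability one. Hence the exciton forms its first entry state within distance $\ell$ of $z$, except with a probability that vanishes as $\beta\to\infty$ and then $\ell\to\infty$. Only finitely many entry states lie within that distance, so $\langle P_z(s)\rangle\to0$ for the same sinks.
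\end{proof}

\subsection{A bound at finite temperature}

A weaker form of the first bound in Eq.~\eqref{eq:gain} needs no limit and no condition on the morphology. Let $\IQE_0(\Delta)$ be the efficiency of the same system with $\sigma=0$ and $k_\CT=0$.

\begin{proposition}\label{prop}
For all temperatures, fields, radii $R$ and morphologies,
\begin{equation*}
\IQE(\Delta,\sigma)\le\IQE_0\big(\Delta+\sigma^2/\kT\big).
\end{equation*}
\end{proposition}

\begin{proof}
Removing the CT sink cannot lower the IQE. Without it, Eq.~\eqref{eq:dirichlet} gives
\begin{equation*}
Nk_\LE\,\IQE=\big\langle\min_\varphi\mathcal E(\varphi)\big\rangle\le\min_\varphi\langle\mathcal E(\varphi)\rangle .
\end{equation*}
By Eq.~\eqref{eq:cond},
\begin{equation*}
\langle c_{ij}\rangle\le\nu_{ij}\min\big(\langle e^{-\beta E_i}\rangle,\langle e^{-\beta E_j}\rangle\big).
\end{equation*}
The average multiplies the weight of every pair state by $e^{\beta^2\sigma^2}$ and leaves the excitons unchanged. The right-hand side is thus the conductance of the ordered system at offset $\Delta+\beta\sigma^2$. Applying Eq.~\eqref{eq:dirichlet} to that system completes the proof.
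\end{proof}

The same proof applies when electrodes replace the radius $R$, provided that extraction from a pair state occurs at a disorder-independent rate.

\subsection{Relation to the simulations}

Equation~\eqref{eq:main} contains both trends reported in Ref.~\cite{source}. Disorder lowers the threshold, linearly in $\sigma$ when it is strong. Disorder can also be harmful. For $X_\CT<\Lambda$ the threshold lies above its ordered value, and for $X_\CT<B_*$ even high offsets fail.

The mechanism differs from the one proposed there. The relaxation energy $2\sigma^2/\kT$ is not the shift of the IQE curve. It overestimates the weak-disorder gain by a factor of four in the Arrhenius limit. By Proposition~\ref{prop}, at most half of it can act as an added offset at any temperature. The doubly trapped states, which dominate a relaxed CT population, set the activation energy of CT decay and not that of separation.

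This difference can be tested. The slope $\sqrt{2\ln(\nu\tau_\LE)}$ of the linear branch involves the exciton lifetime and is independent of the CT lifetime. The CT lifetime determines where the gain ends.

Theorem~\ref{thm} is exact only to leading order, and we have not estimated its corrections at finite temperature. It should not be read as a fit to the data of Ref.~\cite{source}. That work uses $B=411$~meV and $\Lambda_\CT\approx291$~meV, so its ordered blend separates efficiently only with the help of the field and of entropy, both of which are subleading here. Proposition~\ref{prop} does hold at those parameter values. Marcus rates, delocalization and nongeminate recombination lie outside our model.

\section{Conclusion}

We have derived the offset required for efficient charge separation in a three-dimensional hopping model with Gaussian disorder. In the Arrhenius limit, the outcome is decided by the three activation energies of Eq.~\eqref{eq:A}, and the threshold is Eq.~\eqref{eq:main}. It depends on the morphology through a single length.

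Disorder lowers the threshold by at most $\sigma^2/2\kT$. The gain becomes linear in $\sigma$ once the exciton lifetime limits the depth of the traps that can be found. It ends when decay from doubly trapped pairs overtakes separation from singly trapped ones, and it never exceeds $(1+\sqrt2)\,m$. For short-lived excitons, disorder can therefore make negative offsets usable precisely when $\kT\ln(\nu/k_\CT)$ exceeds $\sqrt2$ times the CT binding energy. Simulations that vary the two lifetimes independently could show how quickly these laws are approached at room temperature.

\end{document}
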